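\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremIntro}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of the Giroux--Massot theorem\\ on Legendrian circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Giroux and Massot which computes the
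contact mapping class group of a Legendrian circle bundle over a closed surface
of positive genus, and the fundamental group of its space of contact structures.
The main ingredient is an elementary lemma which rearranges a loop of contact
structures so that, at each moment, it is in normal form near one of two disjoint
surfaces. Convexity theory is then applied to one contact structure at a time,
with no bypasses and no discretization of isotopies.
\end{abstract}

This paper is about circle bundles carrying a contact structure tangent to the
fibers. Let $S$ be a closed connected oriented surface of genus $g \ge 1$ and $d$
a positive divisor of $2g-2$. We write $\pi \colon V_d \to S$ for a $d$-fold
fibered cyclic cover of the unit cotangent bundle $T_1^*S$, and $\xi_d$ for the
lift of the canonical contact structure. For $g \ge 2$, any such cover is allowed.
For $g = 1$ we take, as in \cite{GM17},
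\[ V_d = \T^3 = (\R/\Z)^3, \qquad
   \xi_d = \ker\bigl(\cos(2\pi d z)\, \dd x - \sin(2\pi d z)\, \dd y\bigr). \]
Any principal circle action on $T_1^*S$ induces one on $V_d$, denoted by $R_t$,
$t \in \R/\Z$, and $R_{1/d}$ generates the deck group of $V_d \to T_1^*S$.

Contact structures are cooriented throughout. We denote by $\CS(V_d)$ the space of
contact structures, by $\D(V_d)$ the group of diffeomorphisms, and by
$\D(V_d;\xi_d)$ the subgroup preserving $\xi_d$. Our purpose is to reprove the
following result of E.~Giroux and P.~Massot \cite{GM17}.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
For all $g$ and $d$ as above:
\begin{itemize}
\item
the loop $(R_t)_*\xi_d$, $t \in [0,1/d]$, has infinite order and generates
$\pi_1(\CS(V_d),\xi_d)$;
\item
the deck group of $V_d \to T_1^*S$, which is cyclic of order $d$, maps
isomorphically onto the kernel of $\pi_0\D(V_d;\xi_d) \to \pi_0\D(V_d)$.
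\end{itemize}
\end{theoremIntro}

The two other results announced in the introduction of \cite{GM17}, on $T_1^*S$
and on $\T^3$, are recovered in Section~\ref{sec:consequences}.

The case $g = d = 1$ is due to H.~Geiges and M.~Klukas \cite{GK14}. Loops of
infinite order had been found earlier by Geiges and J.~Gonzalo \cite{GG04} and by
F.~Bourgeois \cite{Bou06}. The proof in \cite{GM17} studies spaces of embedded
surfaces. It discretizes isotopies following V.~Colin \cite{Col97}, and uses the
classification of tight contact structures on solid and thickened tori and the
computation of $\pi_1\D(V_d)$. Its hardest point is that a closed torus can gain
dividing curves during an isotopy. For this point it appeals to a further
discretization argument of P.~Ghiggini \cite{Ghi05, Ghi06} and Massot
\cite[Lemma~8.5]{Mas08}. The later parametric methods of E.~Fern\'andez,
J.~Mart\'inez-Aguinaga and F.~Presas \cite{FMP20} and of Fern\'andez and H.~Min
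\cite{FM23} determine the whole homotopy type when the base has non-empty
boundary, where this difficulty does not arise.

Here the surfaces stay fixed and we deform the loop of contact structures. Suppose
that each single structure can be put in normal form near either of two disjoint
surfaces. A cut-off function breaks a loop into steps, each of which changes
nothing near one of the two surfaces. Since isotopies with disjoint supports
commute, all the steps can be normalized at once (Lemma~\ref{lem:alternation}). We
apply this to two parallel tori, then to two tori crossing them, then to two
systems of annuli, and finally to two meridian disks. What remains is a loop
supported in a ball. Besides the basic theory of convex surfaces, we quote two
results of contact topology, both of which also underlie \cite{GM17}: Eliashberg's
theorem on the ball and Giroux's semi-local Bennequin inequality.

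Several ideas are borrowed. Comparing surfaces through disjoint parallel copies is
the principle behind Colin's discretization, and Lemma~\ref{lem:alternation} is a
fragmentation argument in the style of van Kampen's theorem. The use of a second
torus to control the first is Ghiggini's. Our Lemma~\ref{lem:crossing} is a static
form of \cite[Lemma~4.3]{Ghi06}, which we prove directly by cutting $\T^3$ along
two tori as Y.~Kanda does in \cite{Kan97}. Lemma~\ref{lem:translation} adapts the
cut-and-paste argument of \cite{GG04}. The statements of
Propositions~\ref{prop:solid} and~\ref{prop:fiber} are essentially known
\cite{Kan97, Gir01b, GM17, FMP20}, and we prove them again by the same lemma.

\section{Alternating paths in contact topology} \label{sec:tools}

Manifolds are oriented and $3$-dimensional, and contact structures are positive.
An isotopy $\phi_t$ starts at the identity, and it \emph{makes} $\eta$ satisfy a
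property if $\phi_{1*}\eta$ has that property. When a path or a homotopy of
contact structures is said to agree with $\zeta$ near a closed set, the
neighborhood is independent of the parameters. A space is \emph{$1$-connected} if
it is path connected and simply connected.

Let $(M,\zeta)$ be a compact contact manifold and $Z \supset \partial M$ a closed
subset. We denote by $\CS_Z(M)$ the space of contact structures which agree with
$\zeta$ near $Z$. Let $U_1, U_2 \subset M$ be open sets with disjoint closures. In
the next lemma, ``normal'' stands for any property of contact structures on $U_i$.

\begin{lemma} \label{lem:alternation}
Let $\cO \subset \CS_Z(M)$ be open. Assume that, for $i = 1,2$, the set $\cO$ is
invariant under isotopies supported in $U_i \setminus Z$, and each element of
$\cO$ can be made normal on $U_i$ by such an isotopy. Then every loop in $\cO$
whose base point is normal on $U_1$ and on $U_2$ is homotopic in $\cO$ to a
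product of paths $\delta_1 \cdots \delta_n$ such that:
\begin{itemize}
\item each $\delta_j$ is constant and normal on one of the sets $U_1$, $U_2$;
\item the ends of each $\delta_j$ are normal on both.
\end{itemize}
\end{lemma}

\begin{proof}
Represent contact structures by $1$-forms of unit norm. As $\cO$ is open, we may
replace the loop by a polygonal loop of forms with arbitrarily short sides. Fix a
function $\chi$ equal to $0$ on $U_1$ and to $1$ on $U_2$, and replace each side
$[\alpha,\alpha']$ by the two sides passing through $\alpha +
\chi\,(\alpha'-\alpha)$. If the sides are short enough, the triangles so formed lie
in $\cO$. The loop is now a product $\gamma_1 \cdots \gamma_n$, where $\gamma_j$
goes from $\eta_{j-1}$ to $\eta_j$ and is constant on $U_j$ (the index of $U_j$ is
read modulo $2$).

Choose an isotopy $\phi^j_s$, supported in $U_j \setminus Z$, which makes the
constant structure $\gamma_j|_{U_j}$ normal. For $j = 1$ and $j = n$ we take the
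trivial isotopy, which is possible since the base point is normal, and we also let
$\phi^0$ and $\phi^{n+1}$ be trivial. For $s \in [0,1]$, let $\delta_j^s$ be the
image under $\phi^j_s$ of the path
\[ (\phi^{j-1}_s)_*\eta_{j-1} \ \longrightarrow\ \eta_{j-1}
   \ \stackrel{\gamma_j}{\longrightarrow}\ \eta_j
   \ \longrightarrow\ (\phi^{j+1}_s)_*\eta_j, \]
whose first and last parts follow the isotopies $\phi^{j-1}$ and $\phi^{j+1}$.
The maps $\phi^j_s$ and $\phi^{j+1}_s$ have disjoint supports, so they commute, and
$\delta^s_j$ ends where $\delta^s_{j+1}$ begins. Hence $\delta^s_1 \cdots
\delta^s_n$ is a based homotopy in $\cO$ starting at our loop. The displayed path
is constant on $U_j$, so $\delta_j := \delta^1_j$ is constant and normal on $U_j$.
Each end of $\delta_j$ is the base point or lies on $\delta_{j \pm 1}$, so it is
normal on both sets.
\end{proof}

\begin{corollary} \label{cor:vK}
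Let $\C \ni \zeta$ be a union of components of $\CS_Z(M)$, and let $\C(K)$ be the
subspace of structures which agree with $\zeta$ near $K$. Let $Z_i \subset U_i$ be
compact sets such that each element of $\C$ can be made equal to $\zeta$ near $Z_i$
by an isotopy supported in $U_i \setminus Z$. If $\C(Z_1)$, $\C(Z_2)$ and
$\C(Z_1 \cup Z_2)$ are $1$-connected, then so is $\C$.
\end{corollary}

\begin{proof}
Each element of $\C$ can be joined to $\C(Z_1)$, so $\C$ is connected. Apply
Lemma~\ref{lem:alternation} to a loop based at $\zeta$, with ``normal'' meaning
``equal to $\zeta$ near $Z_i$'', and join the ends of the $\delta_j$ to $\zeta$
inside $\C(Z_1 \cup Z_2)$. The loop becomes a product of loops in $\C(Z_1)$ and in
$\C(Z_2)$.
\end{proof}

We now recall what we need about convex surfaces. Let $F$ be a compact oriented
surface properly embedded in $(M,\eta)$. We always assume that $\partial F$ is
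empty or \emph{standard}: near each of its components there are coordinates, with
$z \in \R/\Z$, in which $M = \{y \ge 0\}$, $F = \{x = 0\}$ and $\eta =
\ker(\cos(2\pi nz)\,\dd x - \sin(2\pi nz)\,\dd y)$ with $n > 0$. The surface is
\emph{convex} if it is transverse to a contact vector field $X$, which we take
equal to $\partial_x$ near $\partial F$. Its \emph{dividing set} $\Gamma_\eta(F)$
is the multi-curve along which $X \in \eta$. It cuts $F$ into positive and negative
regions, and it does not depend on $X$ up to isotopy. The following facts are in
\cite{Gir91}, \cite[Th\'eor\`eme~4.5]{Gir01a} and \cite[Section~3]{Hon00}; we write
$i(\cdot,\cdot)$ for the geometric intersection number.

\begin{proposition} \label{prop:convex}
Let $U$ be any neighborhood of $F$.
\begin{enumerate}
\item[(a)]
An isotopy supported in $U \setminus \partial M$ makes $F$ convex.
\item[(b)]
Suppose that $F$ is convex for two structures $\eta$ and $\zeta$ which agree near
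$\partial M$, and that the two dividing sets, with their signs, are isotopic
relative to $\partial F$. Then an isotopy supported in $U \setminus \partial M$
makes $\eta$ equal to $\zeta$ near $F$.
\item[(c)]
Suppose that $F$ is convex and is not a sphere. If $\eta$ is tight, no dividing
curve bounds a disk in $F$. Conversely, if no dividing curve bounds a disk, the
associated $\R$-invariant structure on $F \times \R$ is tight.
\item[(d)]
Suppose that $F$ is a convex torus with essential dividing curves, and let $c
\subset F$ be an essential simple closed curve. One can move $F$ in $U$, through
convex tori, so that it contains a Legendrian curve isotopic to $c$ whose twisting
relative to $F$ is $-\frac12 i(c,\Gamma_\eta(F))$. If this number is not zero, $F$
can be foliated by such curves, with $F = \{y=0\}$ in coordinates as above near
each of them.
\end{enumerate}
\end{proposition}

The two deeper results we quote are the following.

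\begin{theorem}[Eliashberg \cite{Eli92}, Eliashberg--Mishachev \cite{EM21}]
\label{thm:ball}
Let $\zeta$ be a tight contact structure on an open $3$-ball. The tight contact
structures which agree with $\zeta$ outside a compact set form a $1$-connected
space.
\end{theorem}

In \cite{EM21} the space is shown to be contractible when $\zeta$ is the standard
structure on $\R^3$. The general case reduces to this one, since every compact set
lies inside a sphere with standard characteristic foliation, and such a sphere
bounds a standard ball \cite{Eli92}. In view of \cite{Hat83}, simple connectedness
is equivalent to the connectedness of the contactomorphism group of the ball
relative to its boundary, which is the form used in \cite{GM17}.

\begin{theorem}[{Giroux \cite[Proposition~4.10]{Gir01a}}] \label{thm:bennequin}
Let $T$ be a torus, $\zeta$ a tight $\R$-invariant contact structure on $T \times
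\R$, and $c \subset T = T \times \{0\}$ an essential simple closed curve. If an
isotopy $\phi_t$ takes $c$ to a Legendrian curve, the twisting of this curve
relative to $\phi_1(T)$ is at most $-\frac12 i(c,\Gamma_\zeta(T))$.
\end{theorem}

For dividing sets on a torus, we write $\Gamma' \succeq \Gamma$ if the components
of $\Gamma'$ are parallel to those of $\Gamma$ and at least as numerous. If also
$\Gamma \succeq \Gamma'$, then $\Gamma$ and $\Gamma'$ are isotopic, and the signs
can be matched by shifting the curves by one step.

\begin{corollary} \label{cor:minimal}
Let $(T \times \R,\zeta)$ be as in Theorem~\ref{thm:bennequin}.
\begin{enumerate}
\item[(a)]
If $T' \subset T \times \R$ is a convex torus whose inclusion is a homotopy
equivalence, then $\Gamma_\zeta(T') \succeq \Gamma_\zeta(T)$.
\item[(b)]
Suppose that $(T \times \R,\zeta)$ covers a closed contact manifold $(M,\zeta)$ in
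which $T$ embeds. If $\eta$ is isotopic to $\zeta$ on $M$ and $T$ is $\eta$-convex,
then $\Gamma_\eta(T) \succeq \Gamma_\zeta(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The torus $T'$ is isotopic to $T$ \cite{Wal68}. By
Proposition~\ref{prop:convex}(c,d) and Theorem~\ref{thm:bennequin}, we have
$i(c,\Gamma_\zeta(T')) \ge i(c,\Gamma_\zeta(T))$ for every $c$. Take $c$ parallel
to $\Gamma_\zeta(T')$ to compare directions, then any other $c$ to compare numbers.
(b) Write $\eta = \phi_1^*\zeta$, lift the isotopy $\phi_t$ to $T \times \R$, and
apply (a) to the image of $T$.
\end{proof}

Here is a first application of Corollary~\ref{cor:vK}.

\begin{proposition} \label{prop:solid}
Let $(W,\zeta)$ be a tight solid torus whose boundary is convex and divided by two
curves, each meeting a meridian once. The tight contact structures on $W$ which
agree with $\zeta$ near $\partial W$ form a $1$-connected space.
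\end{proposition}

\begin{proof}
A given structure, or loop of structures, agrees with $\zeta$ on a collar of
$\partial W$. Shrinking $W$ within this collar, we may assume by
Proposition~\ref{prop:convex}(d) that $\partial W$ is foliated by Legendrian
meridians with twisting $-1$. Choose disjoint $\zeta$-convex meridian disks
$\Delta_1$, $\Delta_2$ with standard boundary. For any tight structure which equals
$\zeta$ near $\partial W$ and makes $\Delta_i$ convex, the dividing set of
$\Delta_i$ has two endpoints and no closed component, so it is a single arc. By
Proposition~\ref{prop:convex}(a,b), each of our structures can therefore be made
equal to $\zeta$ near $\Delta_i$ by an isotopy supported close to $\Delta_i$ and
away from $\partial W$. Removing one or both disks from $\Int W$ leaves one or two
open balls. We conclude by Theorem~\ref{thm:ball} and Corollary~\ref{cor:vK}.
\end{proof}

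\section{Loops of contact structures on circle bundles} \label{sec:main}

From now on $(V,\xi) = (V_d,\xi_d)$, and $\C$ is the component of $\xi$ in
$\CS(V)$. For a compact set $K \subset S$, we let $\C_K$ be the space of elements
of $\C$ which agree with $\xi$ near $\pi^{-1}(K)$. For a function $u \colon S \to
\R$, we let $R_u$ be the diffeomorphism which rotates the fiber over $p$ by $u(p)$,
and we set $\xi^u = (R_u)_*\xi$. Note that $\xi^u = \xi^v$ if and only if $u - v$
is a constant in $\frac1d\Z$.

\subsection{Fibered tori and annuli}

We call \emph{linear} the contact structures
\[ \ker(\cos\theta\,\dd x - \sin\theta\,\dd y), \qquad
   \theta = 2\pi(nz + kx + ly), \qquad n,k,l \in \Z, \quad n > 0, \]
where $z \in \R/\Z$ is the fiber coordinate. Let $\hat S \to S$ be a covering by an
annulus $\R/\Z \times \R$ or by a once-punctured torus $\T^2 \setminus \{*\}$, and
let $\hat V \to \hat S$ be the induced bundle, which is trivial. The lift of $\xi$
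has an equation of the above form for some map $\theta \colon \hat V \to
\R/2\pi\Z$ which is a $d$-fold covering on each fiber. This map is homotopic to a
linear one, and the difference can be absorbed in the coordinate $z$. So we may
assume that $\xi$ is linear on $\hat V$, with $n = d$, and with $l = 0$ in the
annulus case.

The universal cover of $\xi$, or of any linear structure, is the standard $\R^3$.
Hence these structures and all their covers are tight \cite{Ben83}, as are all
structures isotopic to them.

Let $b \subset S$ be an essential simple closed curve and $T = \pi^{-1}(b)$. A
vector field on $S$ transverse to $b$ lifts to a contact vector field transverse to
$T$. The resulting dividing set $\Gamma_\xi(T)$ is transverse to the fibers and
meets each of them in $2d$ points. In the cover over the annulus associated with
$b = \{y=0\}$, the structure $\xi$ is invariant under $\partial_y$. So
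Corollary~\ref{cor:minimal}(b) gives
\begin{equation} \label{eq:min}
\Gamma_\eta(T) \succeq \Gamma_\xi(T)
\quad \text{for every $\eta \in \C$ for which $T$ is convex.}
\end{equation}

\begin{lemma} \label{lem:annuli}
Let $K \subset S$ be a closed disk or a union of two disjoint closed disks, each
crossed by $b$ along one chord, and let $\eta \in \C_K$. An isotopy supported away
from $\pi^{-1}(K)$, in any given neighborhood of $\pi^{-1}(b \setminus \Int K)$,
makes $\eta$ equal to some $\xi^u \in \C_K$ near $T$. If $K$ is connected, one can
take $u = 0$.
\end{lemma}

\begin{proof}
The set $\pi^{-1}(b \setminus \Int K)$ consists of one or two annuli with standard
boundary. Make them convex by Proposition~\ref{prop:convex}(a). Then $T$ is convex,
and its dividing set $\Gamma$ agrees with $\Gamma_\xi(T)$ over $K$. In particular it
meets each fiber over $b \cap K$ in $2d$ points. On the other hand, if the
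components of $\Gamma$ are oriented in parallel, \eqref{eq:min} shows that their
total algebraic intersection with a fiber is at least $2d$ in absolute value. So
the $2d$ points have the same sign, and $\Gamma$ has the same homology class as
$\Gamma_\xi(T)$.

It follows that $\Gamma$ meets each annulus in $2d$ arcs running from one boundary
circle to the other. Up to isotopy relative to the boundary, these arcs differ from
those of $\Gamma_\xi(T)$ by a shift of an integral number of steps. The shift is
even because the signs of the regions agree along the boundary, and the sum of the
shifts is zero because the homology classes agree. If $K$ is connected, there is
thus no shift. Otherwise the shifts are $2k$ and $-2k$, and they are also those of
$\xi^u$ when $u$ equals $0$ near one disk and $\pm k/d$ near the other.
Proposition~\ref{prop:convex}(b) completes the proof.
\end{proof}

\begin{proposition} \label{prop:fiber}
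For every closed disk $D \subset S$, the space $\C_D$ is $1$-connected.
\end{proposition}

\begin{proof}
First, $\C_G$ is $1$-connected whenever $S \setminus G$ is a finite disjoint union
of open disks. Indeed, a structure or a loop in $\C_G$ is equal to $\xi$ outside
the solid tori lying over some closed disks, one in each component, and near their
boundaries. View such a disk as the unit disk, with polar angle $\vartheta$, and
choose $z$ so that $\theta = 2\pi d z$. The lift of the radial vector field gives
the dividing set $\{\cos(\theta + \vartheta) = 0\}$ on the boundary torus, so
Proposition~\ref{prop:solid} applies.

Now choose a system $G_1$ of $2g$ disjoint arcs cutting $S \setminus \Int D$ into a
disk, and a disjoint parallel copy $G_2$. Each arc closes up, along a chord of $D$,
to a non-separating curve. By Lemma~\ref{lem:annuli}, each element of $\C_D$ can be
made equal to $\xi$ near $Z_i = \pi^{-1}(G_i)$ by an isotopy supported close to
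$Z_i$ and away from $Z = \pi^{-1}(D)$. The complements of $D \cup G_1$, $D \cup G_2$
and $D \cup G_1 \cup G_2$ are unions of open disks, so Corollary~\ref{cor:vK}
applies.
\end{proof}

\subsection{Generation of the fundamental group}

If $g = 1$, put $\Sigma = S$ and $\xi' = \xi$. If $g \ge 2$, choose a one-holed
torus $\Sigma \subset S$. The covering $\hat S$ associated with $\pi_1(\Sigma)$ is a
once-punctured torus, so $(\hat V,\xi)$ is an open subset of $\T^3$ equipped with a
linear structure $\xi'$. We identify $\Sigma$ with its compact lift, which we may
take to be the complement of a small disk in $\T^2$. In both cases
$\pi^{-1}(\Sigma)$ is now a subset of both $V$ and $\T^3$, and:
\begin{equation} \label{eq:transfer}
\parbox{0.85\textwidth}{the restriction to $\pi^{-1}(\Sigma)$ of any $\eta \in \C$
extends to a contact structure on $\T^3$ isotopic to $\xi'$.}
\end{equation}
To see this, write $\eta = \phi_1^*\xi$ by Gray's theorem, lift the embeddings
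$\phi_t|_{\pi^{-1}(\Sigma)}$ to $\hat V \subset \T^3$, and extend them to an isotopy
of $\T^3$.

Consider fibered tori $T = \{x = x_0\}$ and $F = \{y = y_0\}$ lying over
$\Int\Sigma$. In general, the tori isotopic to $T$ in a given neighborhood of $T$
could all have too many dividing curves. The next lemma excludes this as soon as
the structure is linear near $F$, however many dividing curves $F$ has.

\begin{lemma} \label{lem:crossing}
If $\eta \in \C$ is linear near $F$, an isotopy supported in any given neighborhood
of $T$ makes $\eta$ equal to $\xi$ near $T$.
\end{lemma}

\begin{proof}
Let $(n,k,l)$ be the coefficients of $\eta$ near $F$. The vector field $X =
\partial_x - \frac kn \partial_z$ is tangent to $F$, transverse to $T$, and
preserves $\eta$ near $F$. Apply Proposition~\ref{prop:convex}(a) to the annulus
obtained by cutting $T$ along $C = T \cap F$. This makes $T$ convex, with a
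transverse contact vector field equal to $X$ near $C$. By uniqueness of tubular
neighborhoods, a further isotopy makes this field equal to $X$ near all of $T$.
Both isotopies are supported close to $T$ and away from $F$. So we may assume that
$X$ preserves $\eta$ near $T \cup F$. Let $\Gamma$ be the corresponding dividing set
of $T$. By \eqref{eq:min} we have $\Gamma \succeq \Gamma_\xi(T)$, and by
Proposition~\ref{prop:convex}(b) it suffices to prove that $\Gamma_\xi(T) \succeq
\Gamma$.

By \eqref{eq:transfer}, we may assume that $V = \T^3$ and that $\xi$ is linear. Pass
to the $n$-fold cover in which $x \in \R/n\Z$, and choose a lift of $T$. The flow of
$X$ identifies this cover with $T \times \R/n\Z$, and the preimage of $F$ with $C
\times \R/n\Z$. Let $\zeta$ be the $X$-invariant contact structure which agrees with
$\eta$ near $T$. It also agrees with $\eta$ near $C \times \R/n\Z$. Hence $\eta =
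\zeta$ outside, and near the boundary of, a solid torus
\[ W = A \times I, \qquad I = [\varepsilon, n-\varepsilon], \]
where $A \subset T$ is the complement of a thin fibered neighborhood of $C$. Both
structures are tight on $W$: this was noted above for $\eta$, and for $\zeta$ it
follows from Proposition~\ref{prop:convex}(c).

Round the edges of $W$ as in \cite[Lemma~3.11]{Hon00}. The dividing set of
$\partial W$ is $\Gamma \cap A$ on each of the two faces $A \times \partial I$. On
each of the two faces $\partial A \times I$, it consists of arcs joining each
endpoint of $\Gamma \cap A$ at the top to the next endpoint at the bottom. The
components of $\Gamma$ have non-zero algebraic intersection with $C$, so $\Gamma
\cap A$ contains an arc joining the two boundary circles of $A$. Let $c$ be a
parallel copy of this arc, disjoint from $\Gamma$. The meridian $\partial(c \times
I)$ meets the dividing set of $\partial W$ in exactly two points, one on each face
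of $\partial A \times I$. By tightness, no dividing curve is contractible in
$\partial W$ or meridional. So there are two of them, each meeting the meridian
once.

By Proposition~\ref{prop:solid}, $\eta$ is isotopic to $\zeta$ on $T \times \R/n\Z$,
and therefore so is the lift of $\xi$. Corollary~\ref{cor:minimal}(b), applied to
$\zeta$, gives $\Gamma_\xi(T) \succeq \Gamma_\zeta(T) = \Gamma$.
\end{proof}

Let $\lambda$ denote the loop $(R_t)_*\xi$, $t \in [0,1/d]$.

\begin{proposition} \label{prop:generation}
Every loop in $\C$ based at $\xi$ is homotopic to a power of $\lambda$.
\end{proposition}

\begin{proof}
Choose tori $F_i = \{y = y_i\}$ and $T_i = \{x = x_i\}$, $i = 1,2$, over
$\Int\Sigma$, with $y_1 \ne y_2$ and $x_1 \ne x_2$. Choose thin neighborhoods $P_i
\supset F_i$ with disjoint closures, and $Q_i \supset T_i$ with disjoint closures.

\emph{Step 1.} Any $\eta \in \C$ can be made linear near $F_i$ by an isotopy
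supported in $P_i$. Indeed, once $F_i$ is convex, \eqref{eq:min} shows that its
dividing curves are essential and not parallel to the fibers. Their number is even,
so they are isotopic to $\{nz + kx \in \frac12\Z\}$ for some $n > 0$ and $k$. This
is the dividing set of a linear structure, and Proposition~\ref{prop:convex}(b)
applies. By Lemma~\ref{lem:alternation} for $P_1$ and $P_2$, we may thus assume that
every structure in our loop is linear near $F_1$ or near $F_2$.

\emph{Step 2.} Let $\cO$ be the set of $\eta \in \C$ such that, for both $i = 1$ and
$i = 2$, some isotopy supported in $Q_i$ makes $\eta$ equal to $\xi$ near $T_i$. It
is invariant under isotopies supported in $Q_1$ or in $Q_2$. It is open by
Proposition~\ref{prop:convex}(b), because convexity of $T_i$ and the isotopy class
of its dividing set persist under small perturbations. By Lemma~\ref{lem:crossing},
it contains our loop. Apply Lemma~\ref{lem:alternation} to $\cO$, $Q_1$ and $Q_2$,
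with ``normal'' meaning ``equal to $\xi$ near $T_i$''. If $D_i$ is a small enough
disk around the point $(x_i,y_1)$, the loop becomes a product of paths, each
contained in $\C_{D_1}$ or in $\C_{D_2}$, with ends in $\C_{D_1 \cup D_2}$.

\emph{Step 3.} Each of these ends can be joined inside $\C_{D_1 \cup D_2}$ to some
$\xi^u$. Indeed, Lemma~\ref{lem:annuli}, for the curve $b = \pi(F_1)$, joins it to a
structure $\eta$ which equals some $\xi^u \in \C_{D_1 \cup D_2}$ over a neighborhood
of $D_1 \cup b \cup D_2$. This neighborhood contains a disk $D \supset D_1 \cup D_2$.
By Proposition~\ref{prop:fiber}, $(R_{-u})_*\eta$ is joined to $\xi$ in $\C_D$, and
we apply $R_u$ to the joining path.

So we may assume that each of our paths lies in some $\C_{D_i}$ and goes from some
$\xi^u$ to some $\xi^v$. Adding constants in $\frac1d\Z$, we can arrange that $u$ and
$v$ vanish near $D_i$. By Proposition~\ref{prop:fiber} again, the path is homotopic
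to $t \mapsto \xi^{(1-t)u + tv}$. The whole loop now has the form $\xi^{u_t}$, for a
path of functions $u_t$ going from $0$ to a constant $k/d$. Straightening this path
gives $\lambda^k$.
\end{proof}

\subsection{The order of the generator}

Let $\tilde R_t$, $t \in \R$, be the lift of the flow $R_t$ to the universal cover
of $V$.

\begin{lemma} \label{lem:translation}
Let $\varphi_t$ be a contact isotopy of $(V,\xi)$ whose lift to the universal cover
ends at $\tilde R_{k/d}$, with $k \in \Z$. Then $k = 0$.
\end{lemma}

\begin{proof}
Take a cover $\hat V$ over an annulus, with $\theta = 2\pi(d z + hx)$. Setting $w =
\theta/2\pi$, we see that it is covered by
\[ \bar V = \R/d\Z \times \R \times \R \ni (x,y,w), \qquad
   \xi = \ker\bigl(\cos(2\pi w)\,\dd x - \sin(2\pi w)\,\dd y\bigr). \]
Let $\tau$ be the translation $w \mapsto w+1$. The lift of $\varphi_t$ to $\bar V$
commutes with $\tau^d$ and ends at $\tau^{\pm k}$. Suppose that $k \ne 0$. Replacing
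$\varphi_t$ by its inverse if necessary, we may assume that the lift ends at
$\tau^k$ with $k > 0$.

Let $E$ be the cylinder $\{y = 0\}$. Since $E/\tau^d$ is compact, $y$ and $w$ vary by
at most some constant $m$ along the trajectories starting on $E$. Multiply the
contact Hamiltonian by $\beta_1(y)\beta_2(w)$, where $\beta_1$ has compact support
and equals $1$ on $[-m-1,m+1]$, while $\beta_2$ equals $0$ for $w \le 0$ and $1$ for
$w \ge 1$. The new vector field is bounded, so it has a time-one map $\psi$. This
contactomorphism is the identity near $E \cap \{w < 0\}$ and equals $\tau^k$ near
$E \cap \{w > m+1\}$.

For a large integer $N$, the annulus $\psi(E \cap \{|w| \le N\})$ is properly
embedded in $\{-N \le w \le N+k\}$ and coincides with $E$ near its boundary. In
$\bar V/\tau^{2N+k}$ it closes up to a torus $T'$ whose inclusion is a homotopy
equivalence. The field $\psi_*\partial_y$ shows that $T'$ is convex with $4N$
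dividing curves, the images of the circles $w \in \frac12\Z$. But
$\bar V/\tau^{2N+k}$ is $\partial_y$-invariant, and its torus $\{y = 0\}$ has
$4N + 2k$ dividing curves. This contradicts Corollary~\ref{cor:minimal}(a).
\end{proof}

\begin{theorem} \label{thm:main}
The group $\pi_1(\C,\xi)$ is infinite cyclic and generated by $\lambda$. The kernel
of $\pi_0\D(V;\xi) \to \pi_0\D(V)$ consists of the classes of the deck
transformations $R_{k/d}$, $k \in \Z/d\Z$, and these classes are distinct.
\end{theorem}

\begin{proof}
By Gray's theorem, the map $\D(V) \to \CS(V)$, $\phi \mapsto \phi_*\xi$, has the
homotopy lifting property (see \cite{GG04}), and its fiber is $\D(V;\xi)$. If
$\lambda^k$ is null-homotopic, the path $R_{tk/d}$, $t \in [0,1]$, is therefore
homotopic with fixed ends to a contact isotopy. The lift of this isotopy ends at
$\tilde R_{k/d}$, so $k = 0$ by Lemma~\ref{lem:translation}. Together with
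Proposition~\ref{prop:generation}, this proves the first assertion.

The kernel under study is the image of the connecting map $\pi_1(\C,\xi) \to
\pi_0\D(V;\xi)$, which sends $\lambda^k$ to the class of $R_{k/d}$. It remains to
show that $d$ divides $k$ if a contact isotopy $\varphi_t$ ends at $R_{k/d}$. The
lift of $\varphi_t$ ends at $\sigma \circ \tilde R_{k/d}$ for some deck
transformation $\sigma$ of the universal cover. Lifted isotopies commute with all
deck transformations, so $\sigma$ is central in $\pi_1(V)$. If $g \ge 2$, the group
$\pi_1(S)$ has trivial center, so $\sigma = \tilde R_j$ for some $j \in \Z$. If
$g = 1$, the same holds after composing $\varphi_t$ with a loop of translations in
$x$ and $y$, which preserve $\xi$. Lemma~\ref{lem:translation} then gives
$k + jd = 0$.
\end{proof}

\section{Consequences and an example} \label{sec:consequences}

\subsection{Unit cotangent bundles}

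\begin{corollary}[\cite{GM17}]
For $g \ge 2$, lifting diffeomorphisms of $S$ to $T_1^*S$ gives an isomorphism
$\pi_0\D(S) \to \pi_0\D(T_1^*S;\xi_1)$.
\end{corollary}

\begin{proof}
The map is injective because mapping classes of $S$ are detected by their outer
action on $\pi_1(S)$, which is the quotient of $\pi_1(T_1^*S)$ by its center. By
\cite[Satz~10.1]{Wal67}, a contactomorphism $\varphi$ is smoothly isotopic to a
fibered diffeomorphism. After composing with a lift, we may assume that the latter
covers the identity of $S$. As it preserves orientation, it is then isotopic to
$R_u$ for some map $u \colon S \to \R/\Z$, and $(R_u)_*\xi \in \C$. By
\eqref{eq:min}, $R_u$ preserves the direction of the dividing curves over each
essential simple closed curve, so $u$ has degree zero on each such curve. Thus
$\varphi$ is smoothly isotopic to the identity, and hence contact isotopic to it by
Theorem~\ref{thm:main} with $d = 1$.
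\end{proof}

\subsection{The torus case}

Orientation-preserving diffeomorphisms of $\T^3$ are classified up to isotopy by
$\SL_3(\Z)$ \cite{Wal68}.

\begin{corollary}[\cite{GM17}]
The image of $\pi_0\D(\T^3;\xi_d)$ in $\SL_3(\Z)$ is the stabilizer of $\Z^2 \times
\{0\}$. For $d = 1$, the group $\pi_0\D(\T^3;\xi_1)$ is isomorphic to this
stabilizer.
\end{corollary}

\begin{proof}
If $B$ is in the stabilizer, $B^*\xi_d$ is defined by a form $p(z)\,\dd x +
q(z)\,\dd y + r(z)\,\dd z$ in which $(p,q)$ turns $d$ times clockwise around the
origin, with non-zero angular speed. Such forms are contact and make up a connected
set. By Gray's theorem, $B$ is isotopic to a contactomorphism.

Conversely, suppose that $B_*\xi_d \in \C$. The torus $T = \{y = 0\}$ is divided by
curves of class $e_1$. If $B(T)$ is horizontal, so is $Be_1$. If not, a constant
horizontal vector field is transverse to $B(T)$. It preserves $\xi_d$, and the
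associated dividing curves are horizontal. Corollary~\ref{cor:minimal}(b) then shows
again that $Be_1$ is horizontal. The same argument applies to $e_2$. The last
assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The choice of cover made in the introduction for $g = 1$ is needed only at the end
of the proof of Theorem~\ref{thm:main}, and it cannot be dropped. The linear
structure with $\theta = 2\pi(dz + x)$ is also a $d$-fold fibered cover of
$T_1^*\T^2$. For this structure the translations $(x,y,z) \mapsto (x-t,\,y,\,z+t/d)$,
$t \in [0,1]$, form a contact isotopy from the identity to a generator of the deck
group.
\end{remark}

\end{document}
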